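\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\TT}{\mathbb{T}^\infty}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathfrak{G}_{\geq1}}
\newcommand{\dm}{\,dm_\infty(\chi)}

\title{Compact composition operators and high moments of counting functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C_\psi$ be a compact composition operator of positive characteristic on the Hardy space $\HH^2$ of Dirichlet series. Kouroupis showed that the normalized Nevanlinna counting functions of the vertical limits of $\psi$ tend to zero in $L^1(\TT)$. We extend this to a maximal theorem in $L^q(\TT)$. The supremum is taken over $|w|\leq\sigma$, preimages of $w$ with real part at most $\kappa\Re w$ are discarded, and $q=1+\log\sigma/\log\kappa$. For fixed $\kappa>0$, the exceptional characters therefore have measure $O(\sigma^A)$ for every $A$. The order of $q$ is optimal whenever $0\leq\kappa\leq(\log\frac1\sigma)^{-3}$.
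\end{abstract}
\maketitle

\section{Introduction}
Let $\CC_\theta=\{s:\Re s>\theta\}$, and let
$$\HH^2=\Big\{f(s)=\sum_{n\geq1}a_nn^{-s}:\ \norm{f}^2=\sum_{n\geq1}|a_n|^2<\infty\Big\}$$
be the Hardy space of Dirichlet series \cite{HLS97}. By a theorem of Gordon and Hedenmalm \cite{GH99}, the symbol of a bounded composition operator $C_\psi f=f\circ\psi$ on $\HH^2$ has the form $\psi(s)=c_0s+\varphi(s)$, where the characteristic $c_0$ is a non-negative integer and $\varphi$ is a Dirichlet series. We work with the class $\GG$ of such symbols with $c_0\geq1$. In this class $\varphi$ converges uniformly in $\CC_\varepsilon$ for all $\varepsilon>0$ \cite{QS15}, and the only other requirement is that $\Re\varphi\geq0$ in $\CC_0$.

Compactness has been described by counting functions in the disk by Shapiro \cite{SHAP87}, and for $c_0=0$ by Brevig and Perfekt \cite{BP21}; see also \cite{AND26}. For $\psi\in\GG$, put $\N_\psi(w)=\sum_{\psi(s)=w}\Re s$, where the preimages in $\CC_0$ are counted with multiplicity. Bayart \cite{BAY24} proved that $C_\psi$ is compact if
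\begin{equation}\label{shapiro}
\N_\psi(w)=o(\Re w),\qquad\Re w\to0^+.
\end{equation}
The converse holds if $\varphi$ is supported on one prime \cite{BP22}, or if $\varphi$ is supported on finitely many primes and $\psi$ is finitely valent \cite{BL15}. For an arbitrary symbol, Kouroupis \cite[Theorem~1.3]{K22} proved that compactness implies
\begin{equation}\label{mean}
\lim_{\Re w\to0^+}\int_{\TT}\frac{\N_{\psi_\chi}(w)}{\Re w}\dm=0,
\end{equation}
where the $\psi_\chi$ are the vertical limits of $\psi$. The integrand is at most $1$, so \eqref{mean} says that the characters for which it exceeds a given $\delta>0$ form a set of measure $o(1)$.

Our aim is to find out how small this set has to be. The answer depends on how close to the boundary the preimages lie, and we therefore introduce
$$\N_\psi(w,\kappa)=\sum_{\substack{\psi(s)=w\\ \Re s>\kappa\Re w}}\Re s,\qquad\kappa\geq0.$$
Let $\Ro=\{\omega\in\TT:\omega^{c_0}=1\}$, with its Haar probability measure $d\omega$. This group is trivial when $c_0=1$. For $0<\sigma<1$ and $0\leq\kappa\leq\frac12$ we set
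$$\N^*_{\sigma,\kappa}(\chi)=\int_{\Ro}\ \sup_{w\in\CC_0,\,|w|\leq\sigma}\frac{\N_{\psi_{\omega\chi}}(w,\kappa)}{\Re w}\,d\omega,\qquad q(\sigma,\kappa)=1+\frac{\log\sigma}{\log\kappa},$$
where $q(\sigma,0)=1$.

\begin{theorem}\label{main}
Let $\psi\in\GG$. If $C_\psi$ is compact on $\HH^2$, then
\begin{equation}\label{maineq}
\lim_{\sigma\to0^+}\ \sup_{0\leq\kappa\leq\frac12}\norm{\N^*_{\sigma,\kappa}}_{L^{q(\sigma,\kappa)}(\TT)}=0.
\end{equation}
\end{theorem}

The integral in \eqref{mean} depends only on $\Re w$, so the endpoint $\kappa=0$ is a maximal form of Kouroupis's theorem. For fixed $\kappa>0$ the exponent grows like $\log\frac1\sigma$. Compactness then forces a rate of decay, although no rate is assumed for the operator.

\begin{corollary}\label{cor}
Let $\psi\in\GG$ satisfy \eqref{maineq}, as it does when $C_\psi$ is compact.
\begin{enumerate}[(i)]
\item For almost every $\chi$, we have $\N_{\psi_\chi}(w)=o(\Re w)$ as $w\to0$ unrestrictedly in $\CC_0$.
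\item Let $0<\kappa\leq\frac12$ and $\delta,A>0$. Then $m_\infty\{\N^*_{\sigma,\kappa}>\delta\}=O(\sigma^A)$, and for almost every $\chi$
\begin{equation}\label{as}
\int_{\Ro}\N_{\psi_{\omega\chi}}(w,\kappa)\,d\omega=o(\Re w),\qquad\Re w\to0^+,\quad|\Im w|\leq(\Re w)^{-A}.
\end{equation}
If $\psi$ has bounded valence, both assertions also hold for $\kappa=0$.
\item If $c_0=1$, then for almost every $\chi$ we have $\Re\psi_\chi(s)/\Re s\to\infty$ as $\Re s\to0^+$, locally uniformly in $\Im s$. Thus $\psi_\chi$ has a finite angular derivative at no point of $i\RR$.
\end{enumerate}
\end{corollary}

Bayart's symbol $1+s-2^{-s}$ satisfies \eqref{mean}, although its operator is not compact \cite[Example~5.2]{K22}. It violates (iii), so \eqref{maineq} detects it.

Our second theorem shows that the exponent cannot be enlarged.

\begin{theorem}\label{sharp}
Let $c_0\geq1$. Suppose that $0\leq\kappa(\sigma)\leq(\log\frac1\sigma)^{-3}$ and that $\Omega(\sigma)\to\infty$ as $\sigma\to0^+$. There is a symbol $\psi(s)=c_0s+\varphi(s)\in\GG$, with $\varphi$ supported on the primes $2$ and $3$, such that $C_\psi$ is compact and
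$$\limsup_{\sigma\to0^+}\norm{\N^*_{\sigma,\kappa(\sigma)}}_{L^{\Omega(\sigma)q(\sigma,\kappa(\sigma))}(\TT)}>0.$$
The same holds with $\N_{\psi_\chi}(\sigma,\kappa(\sigma))/\sigma$ in place of $\N^*_{\sigma,\kappa(\sigma)}$. If $\kappa\equiv0$, we can also arrange that \eqref{as}, with $\kappa=0$ and $A=1$, fails for every $\chi$.
\end{theorem}

In particular, $L^1$ cannot be replaced in \eqref{mean} by $L^q$ with any prescribed $q\to\infty$, and the truncation in Corollary~\ref{cor}~(ii) is needed. Example~\ref{roots} shows that the average over $\Ro$ is needed too. We do not determine the optimal exponent for $\kappa>(\log\frac1\sigma)^{-3}$. For fixed $\kappa>0$, Theorem~\ref{main} and Example~\ref{fixed} place it between $\log\frac1\sigma$ and $(\log\frac1\sigma)^{2+\varepsilon}$.

Kouroupis tests $C_\psi$ on the reproducing kernel attached to an additional generalized prime. We use a continuous version of this idea, the half-plane kernel $(s+\rho)^{-1}$. Its composition with the symbol is a vector-valued Dirichlet series, which can itself serve as a test function at a smaller scale. Each repetition gains a small factor from compactness. On the other hand, a large value of $\N^*_{\sigma,\kappa}$ is visible at all of these scales, and there is room for about $q(\sigma,\kappa)$ of them. This is carried out in Sections~\ref{scales} and~\ref{proofmain}. The examples are built in Section~\ref{examples}.

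\subsection*{Notation}
The letter $C$ stands for positive constants whose value may change. We write $\norm{\cdot}_q$ for the norm of $L^q(\TT)$ and $P_a(y)=\frac{a}{\pi(a^2+y^2)}$ for the Poisson kernel. Arguments are taken in $(-\pi,\pi]$.

\section{Background material}
\subsection{The infinite polytorus and vertical limits}
The facts in this subsection can be found in \cite{GH99,HLS97}. We identify $\TT$ with the group of characters of the multiplicative group $\mathbb{Q}_+$, and $m_\infty$ is its Haar measure. The vertical limits of $f(s)=\sum a_nn^{-s}$ are $f_\chi(s)=\sum a_n\chi(n)n^{-s}$. The flow $(T_t\chi)(n)=n^{-it}\chi(n)$ preserves $m_\infty$, and $f_{T_t\chi}(s)=f_\chi(s+it)$.

Let $\HH^\infty$ be the algebra of Dirichlet series that extend to bounded analytic functions in $\CC_0$. Each map $f\mapsto f_\chi$ is an isometric automorphism of $\HH^\infty$, and $f_\chi(s)$ is continuous on $\TT\times\CC_0$. Moreover,
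\begin{equation}\label{parseval}
\int_{\TT}|f_\chi(x)|^2\dm=\sum_{n\geq1}|a_n|^2n^{-2x}\nearrow\norm{f}^2,\qquad x\searrow0.
\end{equation}
For $\psi\in\GG$, the symbols $\psi_\chi(s)=c_0s+\varphi_\chi(s)$ belong to $\GG$ and depend continuously on $\chi$. For Dirichlet polynomials $f$ we have $(C_\psi f)_\chi=f_{\chi^{c_0}}\circ\psi_\chi$. Since $\psi_\chi(s+it)=\psi_{T_t\chi}(s)+ic_0t$,
\begin{equation}\label{translate}
\N_{\psi_\chi}(w+ic_0t,\kappa)=\N_{\psi_{T_t\chi}}(w,\kappa).
\end{equation}
By Hurwitz's theorem, $\N_{\psi_\chi}(w,\kappa)$ is lower semicontinuous in $\chi$. Hence all the suprema below are measurable.

\subsection{Jensen's formula}
Let $\Psi(s)=s+\Phi(s)\in\GG$ have characteristic one, and let $x>0$. If $\Re a>-x$, then $(\Psi(s)+a)^{-1}=s^{-1}+O(|s|^{-2})$ for $\Re s\geq x$. Cauchy's theorem on large half-disks gives
\begin{equation}\label{mass}
\frac1\pi\int_\RR\Re\frac{1}{\Psi(x+it)+a}\,dt=1.
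\end{equation}
The Green function $g(z,w)=\log\left|\frac{z+\overline w}{z-w}\right|$ of $\CC_0$ satisfies
\begin{equation}\label{green}
\frac{2\Re z\Re w}{|z+\overline w|^2}\leq g(z,w)\leq\frac{2\Re z\Re w}{|z-w|^2},\qquad\frac1{2\pi}\int_\RR g(z,\sigma+iy)\,dy=\min(\Re z,\sigma).
\end{equation}
For $w\in\CC_0$, the function $b=(\Psi-w)/(\Psi+\overline w)$ is bounded by $1$. Dividing out its zeros gives Lindel\"of's inequality
\begin{equation}\label{lindelof}
g(\Psi(z),w)\geq\sum_{\Psi(s)=w}g(z,s).
\end{equation}
In $\overline{\CC_x}$ the function $b$ is analytic, and $b(s)=1-2\Re w/s+O(|s|^{-2})$. So in $\CC_x$ it is a finite Blaschke product times an outer function. Computing the limit of $R\log|b(R)|$ as $R\to+\infty$ from this factorization, we obtain
\begin{equation}\label{jensen}
\sum_{\Psi(s)=w}(\Re s-x)_+=\Re w-\frac1{2\pi}\int_\RR g(\Psi(x+it),w)\,dt.
\end{equation}
Applied to $\psi/c_0$, this contains Bayart's inequality $\N_\psi(w)\leq\Re w/c_0$ \cite{BAY03}. In particular, $\N^*_{\sigma,\kappa}\leq1$.

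\subsection{Stanton's formula}
Let $f$ be a Dirichlet polynomial without constant term. By \eqref{parseval},
$$\norm{C_\psi f}^2=4\int_{\TT}\int_0^1\int_0^\infty|(f_{\chi^{c_0}}\circ\psi_\chi)'(x+it)|^2x\,dx\,dt\dm.$$
Substitute $\psi_\chi(s)=\sigma+ic_0y$ and replace $T_y\chi$ by $\chi$, as in \cite[Lemma~4.5]{K22}. The preimages counted are then those of $\sigma$ with $-y<\Im s<1-y$. Integration in $y$ gives
\begin{equation}\label{stanton}
\norm{C_\psi f}^2=4c_0\int_0^\infty\int_{\TT}|f'_{\chi^{c_0}}(\sigma)|^2\N_{\psi_\chi}(\sigma)\dm\,d\sigma.
\end{equation}
The following consequence is used only for the examples.

\begin{lemma}\label{suff}
Let $\psi\in\GG$. Suppose that for each $K\geq1$
$$\int_{\TT}|f_{\chi^{c_0}}(0)|^2\N_{\psi_\chi}(\sigma)\dm=o(\sigma),\qquad\sigma\to0^+,$$
uniformly over all $f(s)=\sum_{\log n\leq K/\sigma}a_nn^{-s}$ with $\norm f\leq1$. Then $C_\psi$ is compact.
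\end{lemma}
\begin{proof}
Given $K$, choose $\sigma_0$ so that these integrals are at most $\sigma/K$ for $\sigma\leq\sigma_0$. Let $f(s)=\sum_{\log n>K/\sigma_0}a_nn^{-s}$ be a polynomial. In \eqref{stanton}, split $f'$ at $\log n=K/\sigma$. The lower part is empty if $\sigma>\sigma_0$, and for the upper part we use $\N_{\psi_\chi}(\sigma)\leq\sigma$. Thus
$$\norm{C_\psi f}^2\leq C\sum_n|a_n|^2(\log n)^2\Big(\frac1K\int_0^\infty+\int_{K/\log n}^\infty\Big)\sigma n^{-2\sigma}\,d\sigma\leq\frac CK\norm f^2.$$
Hence $C_\psi$ is a norm limit of operators of finite rank.
\end{proof}

\section{Testing on many scales}\label{scales}
\subsection{A majorant for the counting function}
For $\Psi(s)=s+\Phi(s)\in\GG$ and $x,\rho>0$, put
$$V_\Psi(x,\rho)=\frac1\pi\int_\RR\frac{\rho\,dt}{|it+\Phi(x+it)+\rho|^2}.$$
By \eqref{mass} with $a=\rho-x$, we have $V_\Psi\leq1$. Part (i) of the next lemma is a half-plane form of the familiar relation between counting functions, kernels and Aleksandrov measures \cite{CM97,NS04,SHAP87}. Part (ii) says that the truncated counting function can still be seen from lines far to the right of $w$.

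\begin{lemma}\label{majorant}
Let $w\in\CC_0$.
\begin{enumerate}[(i)]
\item If $|w|\leq\rho$, then $\N_\Psi(w)/\Re w\leq4\liminf_{x\to0^+}V_\Psi(x,\rho)$.
\item If $0<\kappa\leq\frac12$ and $|w|\leq x\leq\kappa\rho$, then $\N_\Psi(w,\kappa)/\Re w\leq CV_\Psi(x,\rho)$, where $C$ is absolute.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $w=\sigma+i\tau$. In the integrals below, functions are evaluated at $x+it$. By \eqref{mass},
$$I(r):=\frac1\pi\int_\RR\frac{r\,dt}{|\Psi+r-i\tau|^2}=1-\frac1\pi\int_\RR\frac{\Re\Psi\,dt}{|\Psi+r-i\tau|^2},$$
so $I$ increases with $r>0$. In both parts $|\tau|\leq\rho$. Hence $|\Psi-x+\rho|\leq|\Psi+\rho|\leq2|\Psi+\rho-i\tau|$, which gives $I(\rho)\leq4V_\Psi(x,\rho)$. By \eqref{jensen} and \eqref{green},
$$\sum_{\Psi(s)=w}(\Re s-x)_+\leq\sigma I(\sigma)\leq\sigma I(\rho)\leq4\sigma V_\Psi(x,\rho).$$
Letting $x\to0^+$ proves (i).

For (ii), list the preimages counted by $\N_\Psi(w,\kappa)$ as $\sigma\mu_k+it_k$. Then $\mu_k>\kappa$ and $\sum\mu_k\leq1$. Since $\sigma\leq x$, \eqref{lindelof} and \eqref{green} give
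$$g(\Psi(x+it),w)\geq4\sigma\sum_kh_k(t),\qquad h_k(t)=\frac{x\mu_k}{2(4x^2+(t-t_k)^2)},$$
and $4\sigma\sum h_k\leq\frac12$. Put $H=(\Psi+\overline w)^{-1}$, so that $2\sigma H=1-b$. We have $|b|=e^{-g(\Psi,w)}$, and $1-e^{-y}\geq y/2$ on $[0,1]$. Therefore
$$\Re H\geq\frac{1-|b|}{2\sigma}\geq\sum_kh_k.$$
Let $r=\rho-\sigma\geq\rho/2$ and $F=(\Psi+\rho-i\tau)^{-1}=H/(1+rH)$. Then
$$\Re F=r|F|^2+\frac{\Re H}{|1+rH|^2}.$$
By \eqref{mass}, $\Re F$ and $\Re H$ have the same integral. Consequently,
$$\pi I(\rho)\geq r\int_\RR|F|^2\,dt=\int_\RR\Big(1-\frac1{|1+rH|^2}\Big)\Re H\,dt\geq\int_\RR\frac{r(\Re H)^2}{1+r\Re H}\,dt\geq\sum_k\int_\RR\frac{rh_k^2}{1+rh_k}\,dt,$$
because $y\mapsto ry^2/(1+ry)$ is increasing and superadditive. For $|t-t_k|\leq x$ we have $h_k\geq\mu_k/(10x)$, and so $rh_k\geq\kappa\rho/(20x)\geq1/20$. The $k$th integral is thus at least $\mu_k/105$, which proves (ii).
\end{proof}

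\subsection{Using compactness repeatedly}
In this subsection $\psi\in\GG$ and $C_\psi$ is compact. We write
$$\Psi=\frac{\psi}{c_0}=s+\Phi,\qquad W_\chi(x,\rho)=\int_{\Ro}V_{\Psi_{\omega\chi}}(x,\rho)\,d\omega\leq1.$$

\begin{lemma}\label{onescale}
There is a non-decreasing function $\eta$, with $\eta(\rho)\to0$ as $\rho\to0^+$, such that
$$\int_{\TT}W_\chi(x,\rho)|f_\chi(x+\rho)|^2\dm\leq\eta(\rho)\norm f^2,\qquad f\in\HH^\infty,\quad0<x\leq\rho.$$
\end{lemma}
\begin{proof}
Let $\delta_N$ be the norm of $C_\psi$ on the closed span of $\{n^{-s}:n\geq N\}$. By compactness $\delta_N\to0$. The non-decreasing function $\varepsilon(r)=\inf_NN^{2c_0r}\delta_N^2$ therefore tends to $0$ with $r$. For a Dirichlet polynomial $h$, we apply \eqref{parseval} to $C_\psi(N^{-s}h)$ and obtain
$$\int_{\{\Re\Psi_\chi(x)<r\}}|h_{\chi^{c_0}}(\psi_\chi(x))|^2\dm\leq\varepsilon(r)\norm h^2.$$
Write $h(s)=\sum_mm^{-s}h_m(c_0s)$, where $m$ runs over the integers whose prime exponents are all less than $c_0$. Then $\sum\norm{h_m}^2=\norm h^2$, and the functions $\omega\mapsto\omega(m)$ are orthonormal on $\Ro$. Hence
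$$B_\chi(z):=\int_{\Ro}|h_{\omega\chi}(z)|^2\,d\omega\leq\sum_m|(h_m)_{\chi^{c_0}}(c_0z)|^2,\qquad z\in\CC_0.$$
Applying the preceding estimate to the vertical translates of the $h_m$, we get
\begin{equation}\label{rootest}
\int_{\{\Re\Psi_\chi(x)<r\}}B_\chi(\Psi_\chi(x)+iy)\dm\leq\varepsilon(r)\norm h^2,\qquad y\in\RR.
\end{equation}

Now let $\norm f=1$ and $K\geq1$. Split $f=f_0+f_1$, where $f_0$ consists of the terms with $\log n\leq K/\rho$. By \eqref{parseval}, the integral in the statement for $f_1$ is at most $e^{-2K}$.

For $f_0$ we split $W=W'+W''$, where $W'$ is the part of the defining double integral on which $\Re\Phi_{\omega\chi}(x+it)<K\rho$. By \eqref{mass}, $W''\leq1/K$. It remains to estimate the contribution of $W'$. Take $h(s)=f_0(s-(K-1)\rho)$, so that $\norm h\leq e^{K^2}$. Replacing $T_t(\omega\chi)$ by $\chi$, we find
$$\int_{\TT}W'_\chi\,|(f_0)_\chi(x+\rho)|^2\dm=\int_{\{\Re\Phi_\chi(x)<K\rho\}}\frac1\pi\int_\RR\frac{\rho\,B_\chi(x+K\rho-it)}{|it+\Phi_\chi(x)+\rho|^2}\,dt\dm.$$
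Fix $\chi$ in the domain on the right and write $\Phi_\chi(x)=u+iv$. The kernel in the inner integral, including the factor $1/\pi$, is at most $P_{u+\rho}(t+v)$. Since $B_\chi$ is bounded and subharmonic in $\CC_0$,
$$B_\chi(x+K\rho-it)\leq\int_\RR P_{K\rho-u}(y)B_\chi(x+u-it+iy)\,dy.$$
As $P_{u+\rho}*P_{K\rho-u}=P_{(K+1)\rho}$, the inner integral is at most
$$\int_\RR P_{(K+1)\rho}(y)B_\chi(\Psi_\chi(x)+iy)\,dy.$$
This kernel does not depend on $\chi$, so \eqref{rootest} applies with $r=(K+1)\rho$. The lemma follows with
\[\eta(\rho)=2\inf_{K\geq1}\Big(e^{-2K}+\frac1K+e^{2K^2}\varepsilon\big((K+1)\rho\big)\Big).\qedhere\]
\end{proof}

\begin{proposition}\label{product}
Let $x_1,\rho_1,\dots,\rho_n>0$ and $x_{j+1}=x_j+\rho_j$. Then
$$\int_{\TT}\prod_{j=1}^nW_\chi(x_j,\rho_j)\dm\leq\prod_{j=1}^n\eta(\rho_j).$$
\end{proposition}
\begin{proof}
For $\xi=(t,\omega)\in\RR\times\Ro$, with $d\xi=dt\,d\omega$, define
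$$S_{\rho,\xi}f(s)=\sqrt{\frac\rho\pi}\,\frac{f(s+\rho)}{it+\Phi_\omega(s+it)+\rho}.$$
The denominator is a Dirichlet series in $s$ with real part at least $\rho$. Hence $S_{\rho,\xi}$ maps $\HH^\infty$ into itself, and
\begin{equation}\label{step}
\int|(S_{\rho,\xi}f)_\chi(x)|^2\,d\xi=W_\chi(x,\rho)|f_\chi(x+\rho)|^2,\qquad x>0.
\end{equation}
Integrate in $\chi$ and let $x\to0^+$. Lemma~\ref{onescale}, \eqref{parseval} and monotone convergence give
\begin{equation}\label{gain}
\int\norm{S_{\rho,\xi}f}^2d\xi\leq\eta(\rho)\norm f^2.
\end{equation}
Consider $F=S_{\rho_1,\xi_1}\cdots S_{\rho_n,\xi_n}1$. Using each of \eqref{step} and \eqref{gain} $n$ times, we obtain
$$\int|F_\chi(x_1)|^2\,d\xi_1\cdots d\xi_n=\prod_{j=1}^nW_\chi(x_j,\rho_j),\qquad\int\norm F^2d\xi_1\cdots d\xi_n\leq\prod_{j=1}^n\eta(\rho_j).$$
It remains to integrate the first identity in $\chi$ and apply \eqref{parseval}.
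\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}
\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Write $X=\N^*_{\sigma,\kappa}$ and $q=q(\sigma,\kappa)$. Since $0\leq X\leq1$, we have $\norm X_q\leq\norm X_n^{1/9}$ whenever $q\leq9n$. Also
$$\N_{\psi_\chi}(w,\kappa)=\N_{\Psi_\chi}(w/c_0,c_0\kappa)\leq\N_{\Psi_\chi}(w/c_0,\kappa),$$
so we may estimate $X$ by Lemma~\ref{majorant}.

Part (i) of that lemma, Fatou's lemma and Lemma~\ref{onescale} with $f=1$ give $\norm X_1\leq4\eta(\sigma)$. This settles the case $q\leq9$.

If $q>9$, let $n=\lfloor(q-1)/4\rfloor$, so that $q\leq9n$, and put
$$x_j=\sigma(1+\kappa^{-1})^{j-1},\qquad\rho_j=\frac{x_j}{\kappa},\qquad1\leq j\leq n.$$
Then $x_{j+1}=x_j+\rho_j$. Since $1+\kappa^{-1}\leq\kappa^{-2}$ and $\kappa^{q-1}=\sigma$, we have $\rho_j\leq\sigma\kappa^{-2n}\leq\sqrt\sigma$. Lemma~\ref{majorant}~(ii) gives $X(\chi)\leq CW_\chi(x_j,\rho_j)$ for every $j$. By Proposition~\ref{product}, $\norm X_n\leq C\eta(\sqrt\sigma)$.

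In both cases $\norm X_q\leq C\eta(\sqrt\sigma)^{1/9}$, with an absolute constant $C$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The function $\sup_{|w|\leq\sigma}\N_{\psi_\chi}(w)/\Re w$ decreases as $\sigma\searrow0$, and its integral is $\norm{\N^*_{\sigma,0}}_1$. This proves (i).

For (ii), let $q=q(\sigma,\kappa)$. For small $\sigma$ we have $\norm{\N^*_{\sigma,\kappa}}_q\leq\delta\kappa^A$, and Chebyshev's inequality gives
$$m_\infty\{\N^*_{\sigma,\kappa}>\delta\}\leq\kappa^{Aq}\leq\sigma^A.$$
The rectangle $0<\Re w\leq2^{-k}$, $|\Im w|\leq2^{(k+1)A}$ is covered by $O(2^{k(A+1)})$ disks of radius $2^{1-k}$ centered on $i\RR$. We use \eqref{translate} and the last estimate with $A+2$ in place of $A$. It follows that the integral in \eqref{as} is at most $\delta\Re w$ throughout the rectangle, except for a set of characters of measure $O(2^{-k})$. The Borel--Cantelli lemma now gives \eqref{as}.

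If $\psi$ is at most $d$-valent, so is each $\psi_\chi$, by Hurwitz's theorem. Then $\N_{\psi_\chi}(w)\leq\N_{\psi_\chi}(w,\kappa)+d\kappa\Re w$, and the assertions for $\kappa=0$ follow on taking $\kappa$ small.

For (iii), fix $\chi$ satisfying \eqref{as} for $A=2$ and all $\kappa=1/(2M)$, $M\in\mathbb N$. Suppose that $s_j$ is a bounded sequence with $\Re s_j\to0$ and that $w_j=\psi_\chi(s_j)$ satisfies $\Re w_j\leq M\Re s_j$. The Schwarz--Pick lemma gives $|w_j|\leq C/\Re s_j\leq CM/\Re w_j$. But $\N_{\psi_\chi}(w_j,1/(2M))\geq\Re w_j/M$, which contradicts \eqref{as}.
\end{proof}

\section{Symbols with prescribed boundary behavior}\label{examples}
\subsection{A general construction}
We adapt Rudin's method of correcting a function on a torus by a singular measure, so that it becomes the real part of an analytic function \cite[Section~2.4]{R69}. Suppose that
$$U(\chi)=\sum_l\alpha_l\chi(\lambda_l)\geq0,\qquad\lambda_l\in\mathbb Q_+,\qquad\sum_l|\alpha_l|\leq1.$$
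The $\lambda_l$ need not be distinct. Let $n_l$ be twice the product of the numerator and the denominator of $\lambda_l$. We associate with $U$ the function $\Psi=s+\Phi$, where
$$\Phi(s)=\sum_l\Big(|\alpha_l|+\frac{2|\alpha_l|n_l^{-s}-\alpha_l(n_l\lambda_l)^{-s}-\overline{\alpha_l}(n_l/\lambda_l)^{-s}}{1-n_l^{-s}}\Big).$$
The numbers $n_l$ and $n_l\lambda_l^{\pm1}$ are integers greater than $1$. So $\Phi$ is a Dirichlet series that converges absolutely in $\CC_0$, and $|\Phi_\chi(s)|\leq5$ for $\Re s\geq1$.

Let $U_\chi(s)$ be the Poisson integral of $t\mapsto U(T_t\chi)$. We claim that
\begin{equation}\label{rudin}
U_\chi(s)\leq\Re\Phi_\chi(s)\leq U_\chi(s)+\sum_l2|\alpha_l|\Re\frac{1+\chi(n_l)n_l^{-s}}{1-\chi(n_l)n_l^{-s}}.
\end{equation}
In particular, $\Psi\in\GG$. To prove the claim, replace the factor $n_l^{-s}$ by $\vartheta n_l^{-s}$ throughout the $l$th term, where $0<\vartheta<1$. The vertical limit of this term at $s=it$ then equals
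$$\Re\big(\alpha_l(T_t\chi)(\lambda_l)\big)+v\,\frac{1+Z}{1-Z},\qquad Z=\vartheta(T_t\chi)(n_l),\quad v=|\alpha_l|-\Re\big(\alpha_l(T_t\chi)(\lambda_l)\big).$$
Here $0\leq v\leq2|\alpha_l|$. Take Poisson integrals of the real parts, let $\vartheta\to1$, and sum over $l$.

\begin{lemma}\label{twosided}
There are absolute constants $L_0\geq10$, $0<\gamma\leq\frac12$ and $C$ such that the following hold for $0<\sigma\leq1$.
\begin{enumerate}[(i)]
\item If $L\geq10$ and $U(T_t\chi)\geq2\sigma$ for $|t|\leq L+1$, then $\N_{\Psi_\chi}(\sigma)\leq C\sigma/L$.
\item Suppose that $0<\kappa\leq\gamma$ and
\begin{equation}\label{loss}
\sum_l\min\Big(\frac{|\alpha_l|}{\sigma},\sqrt{\kappa|\alpha_l|\log n_l}\Big)\leq\gamma.
\end{equation}
Let $G$ be a measurable set of characters such that $U(T_t\chi)\leq\gamma\sigma$ for $\chi\in G$ and $|t|\leq3L_0$. Then
\begin{equation}\label{lower}
\frac1{2L_0}\int_{-L_0}^{L_0}\N_{\Psi_\chi}(\sigma+iy,\kappa)\,dy\geq\frac\sigma2,\qquad\chi\in G,
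\end{equation}
and $\norm{\N_{\Psi_\chi}(\sigma,\kappa)/\sigma}_q\geq\frac12m_\infty(G)^{1/q}$ for every $q\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with a variant of \cite[Proposition~2.1]{BAY24}. For $w=\sigma+i\tau$, $0<x\leq1$ and $L\geq10$,
\begin{equation}\label{tail}
\sum_{\substack{\Psi_\chi(s)=w\\|\Im s-\tau|>L}}\Re s+\int_{|t-\tau|>L}g(\Psi_\chi(x+it),w)\,dt\leq\frac{C\sigma}L.
\end{equation}
Indeed, \eqref{green} gives $g(\Psi_\chi(2+iy),w)\leq C\sigma(y-\tau)^{-2}$ for $|y-\tau|>L$. By \eqref{lindelof} and by superharmonicity, $g(\Psi_\chi(2+iy),w)$ dominates both
$$\sum_{\Psi_\chi(s)=w}\frac{4\Re s}{9+(y-\Im s)^2}\qquad\text{and}\qquad\int_\RR P_{2-x}(y-t)g(\Psi_\chi(x+it),w)\,dt.$$
Integrate over $|y-\tau|>L$. Each kernel centered in this set has at least half of its mass there, and \eqref{tail} follows.

In (i), any preimage $s$ of $\sigma$ has $\Re s\leq1$. If $|\Im s|\leq L$, then $\Re\Psi_\chi(s)>U_\chi(s)\geq\sigma$ by \eqref{rudin}, which is impossible. Hence (i) follows from \eqref{tail}.

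For (ii), take $x=\kappa\sigma$ in \eqref{jensen} and average over $w=\sigma+iy$, $|y|\leq L_0$. By \eqref{tail}, the range $|t|>2L_0$ contributes at most $\sigma/4$ if $L_0$ is large. By the identity in \eqref{green}, the left side of \eqref{lower} is then at least
$$\frac{3\sigma}4-\frac1{2L_0}\int_{-2L_0}^{2L_0}\min\big(\Re\Psi_\chi(x+it),\sigma\big)\,dt.$$
We use \eqref{rudin} and the subadditivity of $\min(\cdot,\sigma)$. Since $U\leq1$, we have $x+U_\chi(x+it)\leq2x+\gamma\sigma\leq3\gamma\sigma$ for $|t|\leq2L_0$.

The $l$th term of the sum in \eqref{rudin} has period $2\pi/\log n_l\leq L_0$ in $t$, and its mean is $2|\alpha_l|$. It is also bounded by $C|\alpha_l|x(\log n_l)\theta^{-2}$, where $\theta=\arg(T_t\chi)(n_l)$. Its minimum with $\sigma$ therefore has mean at most
$$C\min\big(|\alpha_l|,\sqrt{\sigma x|\alpha_l|\log n_l}\big).$$
By \eqref{loss}, the total amount subtracted from $3\sigma/4$ is at most $C\gamma\sigma$. This proves \eqref{lower} for small $\gamma$. The norm estimate follows from \eqref{lower}, \eqref{translate} and Minkowski's inequality.
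\end{proof}

Fix a smooth function $\zeta:\RR\to[0,1]$ that is supported in $[-3,3]$ and equals $1$ on $[-2,2]$. For $k\geq1$, put
$$u_k(e^{i\theta})=1-\zeta(k\theta),\qquad|\theta|\leq\pi.$$
For $\nu\neq0$ we have $|\widehat{u_k}(\nu)|\leq Ck/(k^2+\nu^2)$. Hence $\sum_\nu|\widehat{u_k}(\nu)|\leq D$ for some $D\geq1$ independent of $k$. By smoothness, $\sum_\nu\sqrt{(1+|\nu|)|\widehat{u_k}(\nu)|}<\infty$ for each $k$.

\subsection{Optimality of the exponent}
We let $U$ depend on $\chi(r_j)$, where the rationals $r_j$ are close to $1$ and have very large numerators. These variables move slowly under the flow, while short Dirichlet polynomials cannot detect them.

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Replacing $\kappa(\sigma)$ by $\max(\kappa(\sigma),\sigma)$ and $\Omega$ by $\Omega/2$, we may assume that $\kappa(\sigma)\geq\sigma$. We construct $\Psi$ as above and take $\psi(s)=\Psi(c_0s)$. Then $\norm{C_\psi f}=\norm{C_\Psi f}$ and
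$$\N_{\psi_\chi}(w,\kappa)=c_0^{-1}\N_{\Psi_{\chi^{c_0}}}(w,c_0\kappa).$$
The right side is invariant under $\Ro$, and $\chi\mapsto\chi^{c_0}$ preserves $m_\infty$. It is therefore enough to work with $\Psi$ and $c_0\kappa$.

\emph{The symbol.} We choose $\sigma_k\searrow0$ inductively, and write
$$\kappa_k=\kappa(\sigma_k),\qquad q_k=q(\sigma_k,\kappa_k),\qquad\beta_k=\kappa_k^{1/8},\qquad J_k=\lceil8q_k\rceil.$$
Below, $C_k$ denotes constants that may depend on $c_0$, $k$ and the earlier stages, but not on $\sigma_k$. Each requirement at stage $k$ will hold once $\sigma_k$ is small enough. The first is $\beta_k\leq2^{-k}$.

Divide $\mathbb N$ into consecutive blocks $I_k$ of length $J_k$. Put $\rho_1=1/(2D)$ and $\rho_{j+1}=\beta_k\rho_j$ for $j\in I_k$. For $j\in I_k$, choose $r_j=2^{a_j}3^{-b_j}$, with $a_j,b_j\in\mathbb N$, such that
\begin{equation}\label{choice}
1\leq a_j\beta_k^2\rho_j\leq2,\qquad0<\log r_j\leq\frac1{3L_0k^2}.
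\end{equation}
This is possible for small $\beta_k$, because $\log2/\log3$ is irrational. Note that $(T_t\chi)(r_j)$ turns through an angle of at most $1/k$ for $|t|\leq3L_0k$. Let
$$U(\chi)=\sum_k\sum_{j\in I_k}\rho_ju_k(\chi(r_j)).$$
Thus $l=(j,\nu)$, $\alpha_l=\rho_j\widehat{u_k}(\nu)$, $\lambda_l=r_j^\nu$ and $\log n_l\leq C(1+|\nu|)a_j$. We have $\sum|\alpha_l|\leq1$. Since $\beta_k^{J_k}\leq\kappa_k^{q_k}=\kappa_k\sigma_k$, the blocks after $I_k$ contribute at most $\kappa_k\sigma_k$ to this sum.

\emph{Compactness.} Given a small $\sigma$, choose $k$ and $j\in I_k$ with $\rho_{j+1}<2\sigma\leq\rho_j$. If $|\arg\chi(r_j)|>4/k$, then $U(T_t\chi)\geq2\sigma$ for $|t|\leq3L_0k$. By Lemma~\ref{twosided}~(i),
$$\N_{\Psi_\chi}(\sigma)\leq\frac{C\sigma}k+\sigma\mathbf 1_E(\chi),\qquad E=\{|\arg\chi(r_j)|\leq4/k\}.$$
Fix $K$, and let $f$ be as in Lemma~\ref{suff}. The function $|f_\chi(0)|^2$ is a combination of the characters $\chi(m/n)$ with $m,n\leq e^{K/\sigma}$. As $a_j>1/(2\beta_k\sigma)$, no such $m/n$ is a power $r_j^\nu$ with $\nu\neq0$ once $k$ is large. Hence
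$$\int_E|f_\chi(0)|^2\dm=m_\infty(E)\norm f^2\leq\frac Ck.$$
Since $k\to\infty$ as $\sigma\to0$, Lemma~\ref{suff} shows that $C_\Psi$ is compact.

\emph{The lower bound.} Consider the sum in \eqref{loss} for $\sigma=\sigma_k$ and $\kappa=c_0\kappa_k$. We treat separately the earlier blocks, the block $I_k$, and the later blocks. By \eqref{choice}, the sum is at most
$$C_k\sqrt{\kappa_k}+C_kJ_k\frac{\sqrt{\kappa_k}}{\beta_k}+\kappa_k\leq C_k\kappa_k^{3/8}\log\frac1{\sigma_k}\leq C_k\Big(\log\frac1{\sigma_k}\Big)^{-1/8}.$$
We take $\sigma_k$ so small that both this quantity and $c_0\kappa_k$ are at most $\gamma$. Let
$$G_k=\{\chi:|\arg\chi(r_j)|\leq1/m\ \text{ for all }j\in I_m,\ m\leq k\}.$$
For $\chi\in G_k$ and $|t|\leq3L_0$, the first $k$ blocks of $U(T_t\chi)$ vanish. Hence $U(T_t\chi)\leq\gamma\sigma_k$.

To estimate the measure of $G_k$, divide the circle into $7m$ equal arcs for each $j\in I_m$, $m\leq k$. Partition $\TT$ according to the arcs containing the $\chi(r_j)$. Every cell has a translate inside $G_k$, and therefore
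$$m_\infty(G_k)\geq\prod_{m\leq k}(7m)^{-J_m}\geq e^{-C_kq_k}.$$
We require that $\Omega(\sigma_k)\geq\max(C_k,1)$ for this $C_k$. Lemma~\ref{twosided}~(ii) now gives
$$\norm{\N_{\Psi_\chi}(\sigma_k,c_0\kappa_k)/\sigma_k}_{\Omega(\sigma_k)q_k}\geq\frac1{2e}.$$

\emph{The case $\kappa\equiv0$.} After the initial reduction, $\kappa_k=\sigma_k$ and $J_k=16$, so the blocks do not depend on the $\sigma_k$. In \eqref{choice} we can then demand that $\tau_j/2\leq\log r_j\leq\tau_j$, for a sequence fixed in advance with $\tau_j\leq1/(3L_0k^2)$ and $\tau_{j+1}\leq\tau_j/(20(k+1))$ for $j\in I_k$.

For $j\in I_k$, call the components of $\{t:|\arg(T_t\chi)(r_j)|\leq1/k\}$ the $j$-intervals. Every $(j+1)$-interval is longer than two periods of $(T_t\chi)(r_j)$, so it contains a $j$-interval. Consequently, every orbit meets $G_k$ at some time $|t|\leq C_k$. We require that $C_k+L_0\leq1/\sigma_k$. By \eqref{lower} and \eqref{translate}, for every $\chi$ and $k$ there is a point $w$ with $\Re w=\sigma_k$, $|\Im w|\leq1/\sigma_k$ and $\N_{\Psi_\chi}(w)\geq\sigma_k/2$.
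\end{proof}

\subsection{Two examples}
The first example shows that, for $c_0\geq2$, no growth of the exponent is possible without the average over $\Ro$, even when $\kappa$ is fixed.

\begin{example}\label{roots}
Let $c_0\geq2$ and $\Omega(\sigma)\to\infty$. Choose $\sigma_k\searrow0$ in $(0,1)$ with $\Omega(c_0\sigma_k)\geq k$, and put $M=2c_0$. By the prime number theorem, there are quotients $r_j=p_j'/p_j$ of primes, all these primes being distinct, with $0<\log r_j\leq1/(3L_0Mj)$. Let
$$U(\chi)=\sum_j\rho_ju_M(\chi(r_j)).$$
We take the $\rho_j>0$ decreasing and so small that $\sum|\alpha_l|\leq1$, $\sum\sqrt{|\alpha_l|\log n_l}\leq\gamma$, and $\sum_{j>k}\rho_j\leq\gamma\sigma_k$ for all $k$. Put $\psi=c_0\Psi$.

Suppose that $2\sigma\leq\rho_{2k}$. Lemma~\ref{twosided}~(i) gives $\N_{\Psi_\chi}(\sigma)\leq C\sigma/k$, unless $|\arg\chi(r_j)|\leq4/M$ for all $k<j\leq2k$. The $\omega(r_j)$ are independent and uniformly distributed $c_0$th roots of unity, and an arc of length $8/M$ contains at most one such root. Thus
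$$\int_{\Ro}\N_{\psi_{\omega\chi}}(c_0\sigma)\,d\omega\leq\Big(\frac Ck+c_0^{-k}\Big)\sigma,\qquad\chi\in\TT.$$
Since $f_{\chi^{c_0}}$ is invariant under $\Ro$, Lemma~\ref{suff} shows that $C_\psi$ is compact.

On the other hand, Lemma~\ref{twosided}~(ii) applies with $\sigma=\sigma_k$, $\kappa=\gamma$ and the set $G=\{|\arg\chi(r_j)|\leq1/M,\ j\leq k\}$, which has measure $(\pi M)^{-k}$. As $\N_{\psi_\chi}(c_0\sigma,\gamma/c_0)=\N_{\Psi_\chi}(\sigma,\gamma)$, we conclude that
$$\limsup_{\sigma\to0^+}\norm{\N_{\psi_\chi}(\sigma,\gamma/c_0)/\sigma}_{\Omega(\sigma)}>0.$$
\end{example}

The second example limits the exponent in the range left open by Theorem~\ref{sharp}.

\begin{example}\label{fixed}
Fix $\varepsilon>0$. Let $F$ be analytic in the unit disk and smooth on its closure, with $\Re F=u_{100}$ on the circle. For large $j$, choose a set $\mathbb P_j$ of $N_j=\lceil j^{1+2\varepsilon}\rceil$ primes with $0\leq\log p-2^jj^{-1-\varepsilon}\leq1$. Put
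$$\psi(s)=s+\varphi(s),\qquad\varphi(s)=\sum_{j\geq j_0}\frac{2^{-j}}{N_j}\sum_{p\in\mathbb P_j}F(p^{-s}).$$
If $j_0$ is large, the sets $\mathbb P_j$ are disjoint and $|\varphi_\chi|,|\varphi'_\chi|\leq1/100$ in $\overline{\CC_0}$. In particular, $\psi\in\GG$ is univalent.

We first check compactness. Given a small $\sigma$, choose $j$ with $2\sigma\leq2^{-j}<4\sigma$. If $\psi_\chi(x+it)=\sigma$, then $|t|\leq1/100$ and $\Re\varphi_\chi(it)\leq\sigma$. So $|\arg(\chi(p)p^{-it})|\leq3/100$ for at least half of the $p\in\mathbb P_j$. These $\chi(p)$ lie within angular distance $7/100$ of each other. Hence $\N_{\psi_\chi}(\sigma)$ vanishes outside a set $E$ that depends only on the variables in $\mathbb P_j$ and satisfies
$$m_\infty(E)\leq2^{N_j}16^{1-N_j/2}=16\cdot2^{-N_j}.$$
A polynomial $f$ as in Lemma~\ref{suff} has total degree $d\leq4Kj^{1+\varepsilon}=o(N_j)$ in these variables. There are $\binom{N_j+d}{d}=e^{o(N_j)}$ such monomials. Freezing the other variables and using the Cauchy--Schwarz inequality, we get
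$$\int_E|f_\chi(0)|^2\dm\leq e^{o(N_j)}m_\infty(E)\to0.$$
Thus $C_\psi$ is compact.

Now let $x=2^{1-J}$. Let $G$ be the set where $|\arg\chi(p)|\leq2/100$ for all $p\in\mathbb P_j$, $j\leq J$. Then $m_\infty(G)\geq\exp(-CJ^{2+2\varepsilon})$. For $\chi\in G$ we have $\Re\varphi_\chi(0)\leq x/2$, so $w=\psi_\chi(x)$ satisfies $\Re w<2x$ and $|\Im w|\leq1$. For some $\tau$, the inequality $|\Im w-\tau|\leq x$ holds on a subset of $G$ of measure at least $x\,m_\infty(G)$. By \eqref{translate}, $\N^*_{3x,1/2}(T_\tau\chi)\geq\frac12$ on that subset. Therefore
$$\limsup_{\sigma\to0^+}\norm{\N^*_{\sigma,\kappa}}_{(\log\frac1\sigma)^{2+2\varepsilon}}>0,\qquad0\leq\kappa\leq\tfrac12.$$
\end{example}

\end{document}
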